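\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\def\M{\mathcal{M}}
\def\oM{\overline{\mathcal{M}}}
\def\cT{\mathcal{T}}
\def\cO{\mathcal{O}}
\def\PH{\mathbb{P}\mathcal{H}}
\def\oZ{\overline{Z}}
\def\tZ{\widetilde{Z}}
\def\CC{\mathbb{C}}
\def\RR{\mathbb{R}}
\def\QQ{\mathbb{Q}}
\def\ZZ{\mathbb{Z}}
\def\PP{\mathbb{P}}
\def\BB{\mathbb{B}}
\def\TT{\mathbb{T}}
\def\Kob{{\rm Kob}}
\def\odd{{\rm odd}}
\def\even{{\rm even}}
\def\ddb{i\partial\bar\partial}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{K\"ahler hyperbolicity of strata of differentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

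\begin{abstract}
Costantini, Sauvaget and Schmitt asked whether strata of differentials are K\"ahler hyperbolic, as the moduli spaces of curves are. We show that the answer is negative, and we decide the question for all connected components of strata of holomorphic abelian differentials except three. The hyperelliptic components and sixteen components in genus $3$, $4$ and $5$ are K\"ahler hyperbolic. Apart from the three undecided ones, no other component is.

If the K\"ahler form is required to have a bounded primitive already over Teichm\"uller space, the classification is complete: such a metric exists exactly on the non-varying components.

We also show that the $L^2$-Betti numbers of every stratum are nevertheless concentrated in the middle degree.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Much of what has been expected of strata of differentials is modelled on the moduli space of curves. That space is aspherical, and McMullen proved that it is K\"ahler hyperbolic (\cite{McM}). The second property controls its $L^2$-cohomology and explains the sign of its Euler characteristic.

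After computing the Euler characteristics of minimal strata, Costantini, Sauvaget and Schmitt conjectured their sign and growth, and pointed to two open questions behind this conjecture: are strata K\"ahler hyperbolic, and are they aspherical (\cite[Section~1.5]{CSS})? The conjecture has since been proved in~\cite{CGMSS}. Asphericity, predicted by Kontsevich and Zorich, was disproved by Chen, Huang, Qiu and Yu (\cite{CHQY}). We treat the remaining question. Its answer is governed by the global residue condition of~\cite{BCGGM1}.

\subsection{Strata of differentials}
Let $k\geq 1$ and let $a\in\ZZ^n$ have sum $k(2g-2+n)$. As in~\cite{CSS}, we write $\M_g(a)\subset\M_{g,n}$ for the smooth closed substack of curves carrying a $k$-differential with orders $a_i-k$ at the markings. Our main concern is the case of holomorphic abelian differentials. For a partition $\mu=(m_1,\ldots,m_n)$ of $2g-2$ into positive integers we put
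$$\PH(\mu)=\M_g(m_1+1,\ldots,m_n+1).$$
By~\cite{KZ}, a non-hyperelliptic component of $\PH(\mu)$ is determined by $\mu$ and, when all $m_i$ are even, by its spin parity.

Throughout, $Z$ is a connected component of a stratum and $d$ is its dimension. We write $\tZ$ for its orbifold universal cover and $Z^\cT$ for a component of its preimage in the Teichm\"uller space $\cT_{g,n}$. Both are complex manifolds.

\subsection{K\"ahler hyperbolicity}
A K\"ahler metric $\omega$ on $Z$ is \emph{$d$(bounded)} on a cover of $Z$ if its pull-back is the differential of a bounded $1$-form. We use McMullen's version of Gromov's definition (\cite{Gro}, \cite{McM}): the metric $\omega$ is \emph{K\"ahler hyperbolic} if
\begin{enumerate}
\item[(i)] it is $d$(bounded) on $\tZ$,
\item[(ii)] it is complete and of finite volume,
\item[(iii)] its sectional curvature is bounded,
\item[(iv)] the injectivity radius of $\tZ$ is bounded below.
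\end{enumerate}
We call $Z$ K\"ahler hyperbolic if it has such a metric. The restriction of McMullen's metric from $\M_{g,n}$ satisfies (i) and (ii). The issue is whether these conditions are compatible with (iii) and (iv).

\begin{table}[h]
$$\begin{array}{|c|l|}
\hline
g & \mu\\ \hline
3 & (4)^\odd,\ (3,1),\ (2,2)^\odd,\ (2,1,1)\\ \hline
4 & (6)^\even,\ (6)^\odd,\ (5,1),\ (4,2)^\even,\ (4,2)^\odd,\\
  & (3,3)^{\rm nonhyp},\ (3,2,1),\ (2,2,2)^\odd\\ \hline
5 & (8)^\even,\ (8)^\odd,\ (6,2)^\odd,\ (5,3)\\ \hline
\end{array}$$
\caption{Sixteen non-hyperelliptic components.}\label{table}
\end{table}

We call the three components
$$\PH(2,2,2)^\even,\qquad \PH(6,2)^\even,\qquad \PH(3,3,2)$$
\emph{borderline}.

\begin{theorem}\label{th:main}
Let $Z$ be a connected component of $\PH(\mu)$.
\begin{enumerate}
\item If $Z$ is hyperelliptic or appears in Table~\ref{table}, then $Z$ is K\"ahler hyperbolic.
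\item If $Z$ is any other component and is not borderline, then $Z$ is not K\"ahler hyperbolic. In fact, no complete K\"ahler metric of bounded curvature on $Z$ is $d$(bounded) on $\tZ$.
\end{enumerate}
In particular, for $g\geq 6$ a component is K\"ahler hyperbolic if and only if it is hyperelliptic.
\end{theorem}

The first stratum that fails is $\PH(1,1,1,1)$. Near some of its boundary points it looks like the product of a polydisc, possibly punctured, with
$$\{(R,U_1,U_2)\in\CC^3:\ |R|<|U_1|<1,\ |R|<|U_2|<1\}.$$
Here $U_1$ and $U_2$ are the scales of two small subsurfaces, and $R$ is a period that they share. Along $R=0$ the ratio $U_1/U_2$ varies in annuli of arbitrarily large modulus. Yet this ratio is the quotient of the bounded functions $R/U_2$ and $R/U_1$. We show that these two facts prevent the Kobayashi metric from having bounded geometry. The same argument applies to meromorphic and higher order differentials.

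\begin{theorem}\label{th:k}
Let $k\geq1$ and $g\geq 8$. Every non-empty stratum $\M_g(a)$ has a component of primitive $k$-differentials for which the conclusion of Theorem~\ref{th:main}(2) holds.
\end{theorem}

\subsection{Marked refinement}
For $\M_{g,n}$ the universal cover is Teichm\"uller space. For a stratum the covers $\tZ$ and $Z^\cT$ can differ, so condition (i) has a second natural form. For this form we obtain a classification with no undecided case.

\begin{theorem}\label{th:marked}
For a connected component $Z$ of $\PH(\mu)$ the following are equivalent.
\begin{enumerate}
\item[(a)] Some K\"ahler hyperbolic metric on $Z$ is $d$(bounded) on $Z^\cT$.
\item[(b)] Some complete K\"ahler metric of bounded curvature on $Z$ is $d$(bounded) on $Z^\cT$.
\item[(c)] $Z$ is hyperelliptic or appears in Table~\ref{table}.
\item[(d)] $Z$ is non-varying, i.e.\ all Teichm\"uller curves in $Z$ have the same sum of Lyapunov exponents.
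\end{enumerate}
\end{theorem}

The equivalence of (c) and (d) is due to Chen--M\"oller and Yu--Zuo in genus at most five (\cite{CM}, \cite{YZ}), and it was completed by Chen (\cite{Che}). We prove the equivalence of (a), (b) and (c). Our argument makes no use of Teichm\"uller curves: Table~\ref{table} comes out of a count on level graphs.

\subsection{Invariant metrics and $L^2$-cohomology}
The moduli space of curves has a complete K\"ahler metric of negatively pinched holomorphic sectional curvature, comparable to its Kobayashi metric (\cite{LSY}). Most strata behave differently.

\begin{corollary}\label{cor:kob}
Let $Z$ be as in Theorem~\ref{th:main}(2). The Kobayashi metric of $Z$ is not comparable to any complete K\"ahler metric of bounded curvature. Moreover, $Z$ has no complete K\"ahler metric whose holomorphic sectional curvature lies between two negative constants.
\end{corollary}

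On the other hand, the vanishing of $L^2$-Betti numbers that K\"ahler hyperbolicity would have implied holds for all strata.

\begin{theorem}\label{th:L2}
Let $Z\subset\M_{g,n}$ be a smooth connected closed substack of dimension $d$, and let $\widehat Z\to Z$ be a Galois cover that factors through $Z^\cT$. Then
$$b_i^{(2)}(\widehat Z)=0\ \text{ for }i\neq d,\qquad b_d^{(2)}(\widehat Z)=(-1)^d\chi(Z).$$
\end{theorem}

This is a short consequence of the theorems of Gromov and McMullen. The resulting inequality $(-1)^d\chi(Z)\geq0$ is already contained in the work of Arapura and Patel on perverse sheaves (\cite{AP}).

\subsection{Outlook and open questions}
We have not been able to settle the following.

\begin{question}
Are the three borderline components K\"ahler hyperbolic?
\end{question}

The boundary of each contains a finite cover of $\PP^1\setminus\{0,1,\infty\}$ that is contracted in $\oM_{g,n}$. The corresponding local fundamental group has abelian image in the mapping class group, which is what we use for Theorem~\ref{th:marked}. We do not know its image in $\pi_1(Z)$.

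\subsection{Organization of the paper}
Section~\ref{sec:prelim} collects the facts we need on multi-scale differentials and on the Kobayashi metric. The negative results are proved in Section~\ref{sec:obstruction}. In Section~\ref{sec:toric} we show that the components in Table~\ref{table} have toric local models over the boundary of $\oM_{g,n}$. We use these models in Section~\ref{sec:metric} to construct the metrics. Section~\ref{sec:L2} contains the proof of Theorem~\ref{th:L2}.

\section{Multi-scale differentials and the Kobayashi metric}\label{sec:prelim}

Unless we say otherwise, $Z$ is a component of $\PH(\mu)$. Maps to orbifolds are understood in the orbifold sense, and $\BB$ is the unit ball of $\CC^d$.

\subsection{The moduli space of multi-scale differentials}\label{ssec:ms}
Let $C$ be a stable pointed curve and $\Gamma$ a level graph on its dual graph, with levels $0,\ldots,-L$. A \emph{twisted differential} $\eta=(\eta_v)$ consists of non-zero meromorphic differentials on the normalized components. They have order $m_i$ at the $i$-th marking, and no zeros or poles away from markings and nodes. At a horizontal node they have simple poles with opposite residues. At a vertical node $e$ the orders are $\kappa_e-1\geq0$ on the upper branch and $-\kappa_e-1$ on the lower branch. We write $r_e$ for the residue on the lower branch.

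The \emph{global residue condition} (GRC) requires, for every level $i$ and every connected component $P$ of $\Gamma_{>i}$, that the $r_e$ sum to zero over the edges from $P$ to level $i$. Let $W_\Gamma$ be the space of pairs $(C,\eta)$ satisfying these conditions.

Let $B\to\oM_{g,n}$ be a small Kuranishi chart centered at $C$. It has coordinates $(t_e)_{e\in E}$ and $(\tau_l)$, where $E$ is the set of nodes and the universal curve is $z^+z^-=t_e$ near the node $e$. Put $B^\circ=\{\prod t_e\neq0\}$. The universal cover of $B^\circ$ embeds in $\cT_{g,n}$, and $\pi_1(B^\circ)=\ZZ^E$ acts on it by Dehn twists. A subscript $B$ denotes base change to $B$.

We use the following properties of the multi-scale compactification $\oZ$ of $Z$ (see~\cite{BCGGM3} and~\cite[Sections~3 and~4]{CMZ2}).
\begin{enumerate}
\item[(M1)] It is a compact complex orbifold with normal crossing boundary. There is a map $p:\oZ\to\oM_{g,n}$ with $p^{-1}(\M_{g,n})=Z$. Taken over all components of $\PH(\mu)$, the open boundary stratum with graph $\Gamma$ is, up to finite stabilizers, a finite unramified cover of $W_\Gamma/(\CC^*)^{L+1}$. Here the torus rescales the levels.
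\item[(M2)] The space $W_\Gamma$ is smooth. The residues define a submersion from it to the vector space cut out by the conditions above and the residue theorem.
\item[(M3)] At a boundary point with graph $\Gamma$ there are coordinates consisting of level parameters $s_1,\ldots,s_L$, the $t_e$ for horizontal $e$, and coordinates $u$ on the stratum. Let $\alpha$ be a local generator of the tautological line bundle. For suitable integers $\ell_j>0$, put $\sigma_i=s_1^{\ell_1}\cdots s_i^{\ell_i}$. Then $\alpha/\sigma_i$ extends holomorphically over the smooth locus of level $-i$, and restricts there to the twisted differential.
\end{enumerate}
The corresponding compactification for $k$-differentials is constructed in~\cite{CMZ1} and~\cite[Section~7]{CMS}, with the global $k$-residue condition of~\cite{BCGGM2}.

\begin{lemma}\label{lem:parity}
If all orders of a twisted differential are even, then the parity of its smoothings is the sum of the parities of the $\eta_v$.
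\end{lemma}
\begin{proof}
We argue as in~\cite[Section~5.1]{CSS}. The parity is the Arf invariant of the quadratic form ${\rm Ind}+1$ on homology modulo $2$. All $\kappa_e$ are odd, so this form vanishes on the isotropic subspace $I$ spanned by the vanishing cycles. Its Arf invariant is therefore that of $I^\perp/I=\bigoplus_vH_1(C_v,\mathbb F_2)$.
\end{proof}

\subsection{The Kobayashi metric}
Let $|\cdot|_\Kob$ be the Kobayashi metric of $\tZ$, which descends to $Z$. By~\cite[Theorem~1.1]{McM}, the space $\M_{g,n}$ has a K\"ahler hyperbolic metric $\omega_0$ comparable to the Teichm\"uller metric.

This already settles the hyperelliptic components. For them $Z^\cT$ is isomorphic to $\cT_{0,2g+2}$ or $\cT_{0,2g+3}$, and the deck group acts by mapping classes. So they satisfy condition (a) of Theorem~\ref{th:marked}.

\begin{lemma}\label{lem:loc}
The metric $\omega_0$ dominates a smooth Hermitian metric on $\oM_{g,n}$. For $B'\Subset B$ there is $r>0$ such that every holomorphic map from a unit ball to $\M_{g,n}$, whose center lifts to $B'$, lifts to $B$ on the ball of radius $r$.
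\end{lemma}
\begin{proof}
Up to constants, the Teichm\"uller metric dominates the Weil--Petersson metric (\cite[Section~2]{McM}). The latter dominates a smooth metric by the asymptotics of~\cite{Mas}. The second claim follows because the Teichm\"uller metric is the Kobayashi metric of $\cT_{g,n}$, by Royden's theorem.
\end{proof}

\begin{lemma}\label{lem:kob}
Let $\omega$ be a complete K\"ahler metric of bounded curvature on $Z$.
\begin{enumerate}
\item Every point of $\tZ$ is the center of a local biholomorphism $\psi:\BB\to\tZ$ such that $\psi^*\omega$ is comparable to the Euclidean metric, with uniform constants.
\item If $\omega$ is $d$(bounded) on $\tZ$, or has holomorphic sectional curvature bounded above by a negative constant, then $|\cdot|_\omega$ is comparable to $|\cdot|_\Kob$.
\end{enumerate}
\end{lemma}
\begin{proof}
By~\cite{Shi}, the metric on $\tZ$ is comparable to a complete K\"ahler metric whose curvature has bounded covariant derivatives of all orders. Such a metric has the charts in (1) by~\cite[Theorem~9]{WY}. These charts give $|\cdot|_\Kob\leq C|\cdot|_\omega$.

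Under the curvature assumption, the opposite inequality is the Ahlfors--Schwarz lemma. Suppose instead that $\omega$ has a primitive of norm at most $b$, and let $f$ be a holomorphic map from the unit disc to $\tZ$. Let $A(r)$ and $\ell(r)$ be the area and the boundary length of the disc of radius $r$ for $f^*\omega$. Then $A\leq b\ell$ by Stokes' theorem, and $\ell^2\leq2\pi rA'$ by the Cauchy--Schwarz inequality. Integrating gives
$$A(r)\leq \frac{2\pi b^2}{\log(1/r)}.$$
The function $w=|f'|^2_\omega$ satisfies $\Delta w\geq-Cw^2$, because the curvature is bounded above. For a small fixed $r$, its integral over the disc of radius $r$ is small. The mean value inequality (\cite[Section~4.3]{MS}) now bounds $w(0)$ independently of $f$.
\end{proof}

\section{Obstructions from the global residue condition}\label{sec:obstruction}

Both of our obstructions come from curves in the boundary of $\oZ$ that are contracted by $p$. We first move such curves into $Z$.

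\begin{lemma}\label{lem:push}
Let $\gamma:O\to\oZ_B$ be a holomorphic immersion of a non-compact Riemann surface into an open boundary stratum without horizontal edges. On each relatively compact open subset of $O$, the map $\gamma$ is a uniform limit of holomorphic maps to $Z_B$.
\end{lemma}
\begin{proof}
Pull back the complex structure by the normal exponential map. This extends $\gamma$ to an \'etale map from a complex manifold $U$ that contains $O$ as a closed submanifold. By~\cite{Siu} we may assume that $U$ is Stein. Near $O$ the boundary consists of $L$ transverse divisors containing $O$, one for each level passage. Their normal bundles are trivial on $O$. By Cartan's Theorem~B there is a holomorphic vector field on $U$ that is transverse to all of them along $O$. Compose $\gamma$ with its flow for a small non-zero time.
\end{proof}

We will use the following functions. Suppose that a component $P$ of $C$ has no markings, and that its nodes join it to distinct components $Y_1,\ldots,Y_m$. In each $Y_j$ fix a small circle around the node with $P$, and a smooth unmarked point $q_j$ with a local coordinate $z$. Extend these choices over $B$. For a differential $\alpha$ representing a point of $Z_B$, let $R_j$ be its period along the $j$-th circle and let $U_j=(\alpha/dz)(q_j)\neq0$. The circles bound a subsurface, so
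\begin{equation}\label{eq:periods}
R_1+\cdots+R_m=0 .
\end{equation}
The function $\rho_j=R_j/U_j$ does not depend on the scale of $\alpha$. By (M3) it extends holomorphically to $\oZ_B$. As $p$ is proper, we can shrink $B$ so that \emph{all $\rho_j$ are bounded}. At a boundary point with the same dual graph as $C$, the function $\rho_j$ vanishes if and only if the corresponding residue does.

\subsection{Two subsurfaces with a common period}

\begin{definition}
A point of $\oZ$ is a \emph{square point} if it has no horizontal edges and its two top levels have the following form. Level $0$ consists of two elliptic curves $P,Q$ and level $-1$ of two components $Y_1,Y_2$. Each $Y_j$ meets each of $P$ and $Q$ in one node, and $P,Q$ have no other special points. The residues at these four nodes vanish.
\end{definition}

\begin{proposition}\label{prop:square}
If $\oZ$ has a square point, then $|\cdot|_\Kob$ is not comparable to a complete K\"ahler metric of bounded curvature.
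\end{proposition}
\begin{proof}
Let $x\in\oZ_B$ be a square point over the center of $B$. The function $\Phi=U_1/U_2$ is holomorphic and nowhere zero on $Z_B$, and also near $x$. By~\eqref{eq:periods},
\begin{equation}\label{eq:Phi}
\rho_1\Phi=-\rho_2 .
\end{equation}

\noindent\textbf{Step 1}: \emph{There are points $z_\nu\to x$ of $Z_B$ at which the Kobayashi norm of $d\log\Phi$ tends to infinity.}
Multiplying the differential on $Y_1$ by $e^w$ preserves the GRC, since its residues vanish. This gives an immersion $\gamma$ of $\CC$ into the stratum of $x$, with $\gamma(0)=x$ and $\Phi(\gamma(w))=e^w\Phi(x)$. By Lemma~\ref{lem:push} there are holomorphic maps $f_\nu:\{|w|<\nu\}\to Z_B$ that converge to $\gamma$ on the unit disc. Put $z_\nu=f_\nu(0)$. Then $|f_\nu'(0)|_\Kob\leq1/\nu$, whereas $d\log\Phi(f'_\nu(0))\to1$.

\smallskip
Now assume that the proposition fails. By Lemmas~\ref{lem:kob}(1) and~\ref{lem:loc}, after a fixed rescaling there are $c>0$ and local biholomorphisms $\psi_\nu:\BB\to Z_B$ with
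\begin{equation}\label{eq:charts}
\psi_\nu(0)=z_\nu,\qquad |d\psi_\nu(\zeta)|_\Kob\geq c|\zeta|\quad\text{for all }\zeta\in T\BB .
\end{equation}
After passing to a subsequence, the bounded functions $\rho_j\circ\psi_\nu$ converge locally uniformly to holomorphic functions $\rho_j^\infty$ on $\BB$.

\smallskip
\noindent\textbf{Step 2}: \emph{Neither $\rho_j^\infty$ is identically zero.}
Use the coordinates $(s,u)$ of (M3), centered at $x$, and write $z_\nu=(s_\nu,u_\nu)$. The four top edges form a cycle. By (M2) there are therefore points $x'=(0,u')$ arbitrarily close to $x$ with $\rho_1(x')\rho_2(x')\neq0$.

The slices $\{s=s_\nu\}$ are polydiscs of a fixed size in $Z_B$. So for $u'$ small and $\nu$ large, the segment from $z_\nu$ to $(s_\nu,u')$ has Kobayashi length less than $c/2$. By~\eqref{eq:charts} it lifts under $\psi_\nu$ to a path from $0$ to a point $w_\nu$ with $|w_\nu|\leq1/2$. At an accumulation point of the $w_\nu$ we have $\rho^\infty_j=\rho_j(x')\neq0$.

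\smallskip
\noindent\textbf{Step 3}: \emph{Conclusion.}
By~\eqref{eq:Phi}, the functions $(\Phi\circ\psi_\nu)^{\pm1}$ are locally uniformly bounded outside the hypersurface $\{\rho_1^\infty\rho_2^\infty=0\}$. Choose a circle around $0$, in a complex line, that avoids this hypersurface. Apply the maximum principle to the disc it bounds and to its small translates. We find that $\log|\Phi\circ\psi_\nu|$ is uniformly bounded near $0$. This function is pluriharmonic, so $d\log(\Phi\circ\psi_\nu)$ is bounded at $0$. Together with~\eqref{eq:charts} this contradicts Step~1.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(2) and Corollary~\ref{cor:kob}]
By Lemma~\ref{lem:kob} and Proposition~\ref{prop:square} it suffices to find a square point in $\oZ$. For the corollary, recall that a K\"ahler metric of bounded holomorphic sectional curvature has bounded curvature.

Each of the following differentials has two double poles and no residues:
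\begin{itemize}
\item $d(z+z^{-1})$ on $\PP^1$, with two simple zeros;
\item $dz/(\wp(z)-\wp(q))^2$ on an elliptic curve, where $\wp''(q)=0$, with one zero of order $4$ and odd parity;
\item $dz/\big((\wp(z)-\wp(q))(\wp(z)-\wp(q'))\big)$, where $q,q'$ are distinct points of order two, with one zero of order $4$ and even parity.
\end{itemize}
Choose $Y_1,Y_2$ among them and attach $P$ and $Q$. We get a connected curve of genus $3$, $4$ or $5$ with zeros of orders $(1,1,1,1)$, $(4,1,1)$ or $(4,4)$ respectively. The first choice is a square point of $\PH(1,1,1,1)$. In the other cases we attach components of level $-2$ at the zeros, as follows.
\begin{itemize}
\item If $g=4$ and $\mu=(\mu',1,1)$, start from $(4,1,1)$. Unless $\mu'=(4)$, attach a rational curve with orders $(\mu',-6)$.
\item If $g=5$ and $\mu=(\mu',1)$, start from $(4,1,1)$ and attach a rational curve with orders $(\mu',-6,-3)$.
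\item If $\mu$ is $(4,4)$, $(4,2,2)$ or $(2,2,2,2)$, start from $(4,4)$ and attach zero, one or two rational curves with orders $(2,2,-6)$.
\item If $g\geq6$, start from $(4,4)$ and attach a curve of genus $g-6$ with orders $(\mu,-6,-6)$.
\end{itemize}
The graph above level $-2$ is connected, so the GRC at level $-2$ follows from the residue theorem. If all $m_i$ are even, then Lemma~\ref{lem:parity} shows that the two elliptic choices for $Y_1$ give both parities. The components obtained are not K\"ahler hyperbolic, so they are not hyperelliptic. By~\cite{KZ} we have reached every non-hyperelliptic component with one of these signatures.

The signatures with $g\geq3$ that we have not reached are $(3,3,2)$ and those in Table~\ref{table}. Their non-hyperelliptic components are the sixteen in the table and the three borderline ones.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:k}]
Take the $k$-th power of the configuration with zeros $(4,4)$. Attach to it a curve of genus $g-6\geq2$ carrying a primitive $k$-differential with orders
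$$(a_1-k,\ldots,a_n-k,-6k,-6k)$$
and vanishing $k$-residues at the last two poles. Such a differential exists by the theorems of Gendron and Tahar (\cite{GT}). They state that in genus at least two every configuration of $k$-residues occurs, provided that it is non-zero at the poles of order $k$ and, for $k=1$, has sum zero. The global $k$-residue condition holds because all residues at the nodes vanish. We obtain a boundary point $x$ of a primitive component $Z$, and we choose it so that the canonical cover is trivial over the two top levels.

On the component of $Z_B$ adjacent to $x$, the $k$-differential has a $k$-th root $\alpha$ on the subsurface corresponding to $P\cup Y_1\cup Y_2$. The functions $\rho_j$ and $\Phi$ defined from $\alpha$ do not depend on the choice of root, and they satisfy~\eqref{eq:Phi}. The $\rho_j$ are bounded, because the rescaled $k$-differential extends over $\oZ_B$. The deformations of $x$ in Steps~1 and~2 above can be made through $k$-th powers on the two top levels, keeping the bottom level fixed. So the proof of Proposition~\ref{prop:square} applies, and we conclude by Lemma~\ref{lem:kob}.
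\end{proof}

\subsection{The borderline components}

\begin{proposition}\label{prop:border}
If $Z$ is borderline, then no complete K\"ahler metric of bounded curvature on $Z$ is $d$(bounded) on $Z^\cT$.
\end{proposition}
\begin{proof}
Put two elliptic curves $P,Q$ on level $0$. On level $-1$ put three rational curves $Y_j$, each with a multiple of $dz/(z^2-1)^2$. Attach $Y_j$ to $P$ at $z=1$ and to $Q$ at $z=-1$. The GRC is the equation $r_1+r_2+r_3=0$ for the non-zero residues at $z=1$. By Lemma~\ref{lem:parity} this is a boundary point of $\PH(2,2,2)^\even$. For the other two components, attach a rational curve with orders $(6,-4,-4)$ or $(3,3,-4,-4)$ at two of the three zeros.

Fix the stable curve and let $-r_1/r_2$ vary. By (M1) we get a finite unramified cover $O$ of $\PP^1\setminus\{0,1,\infty\}$ and an immersion $\gamma:O\to\oZ_B$. The function $\lambda=-R_1/R_2$ restricts to the covering map on $O$, and each $\rho_j$ restricts to a non-zero constant.

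Consider a holomorphic disc in $Z$ whose center lies over a small neighbourhood of $0\in B$, at a point where the $\rho_j$ are close to these constants. By Lemma~\ref{lem:loc} and the boundedness of the $\rho_j$, no $\rho_j$ vanishes on a subdisc of fixed radius. By~\eqref{eq:periods}, the function $\lambda$ omits $0,1,\infty$ there. The Schwarz lemma gives, at all such points,
\begin{equation}\label{eq:lower}
|\zeta|_\Kob\geq c\,|d\lambda(\zeta)|_{\rm hyp}.
\end{equation}

Suppose that $\omega$ is a metric as in the statement, with a primitive of norm at most $b$ on $Z^\cT$. By Lemma~\ref{lem:kob} it is comparable to $|\cdot|_\Kob$. Let $K\subset O$ be the compact surface bounded by horocycles of small total length $\delta$. Choose an open set $K'$ with $K\subset K'\Subset O$, so large that on $K$ its hyperbolic metric is at most twice that of $O$. Let $f:K'\to Z_B$ be a sufficiently close approximation of $\gamma$, given by Lemma~\ref{lem:push}. By~\eqref{eq:lower} and the distance decreasing property,
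$$\int_Kf^*\omega\geq c_1,\qquad {\rm length}_\omega\big(f|_{\partial K}\big)\leq c_2\delta,$$
with positive constants independent of $\delta$.

The image of $\pi_1(K)$ in $\pi_1(B^\circ)$ is a group $\ZZ^m$, and $f$ lifts to a map from the corresponding cover of $K$ to $Z^\cT$. Apply Stokes' theorem to the union of the translates of a fundamental polygon by $\{1,\ldots,N\}^m$. This gives
$$c_1N^m\leq b\,c_2\,\delta N^m+O(N^{m-1}).$$
Hence $c_1\leq bc_2\delta$, which is false for small $\delta$.
\end{proof}

\section{Toric boundary points}\label{sec:toric}

In both configurations above, the components of one level can be rescaled in more ways than at a general point of the same stratum, or in ways that do not form a group. We now show that neither happens for the components in Table~\ref{table}, and we deduce a local model for them.

\subsection{Rescaling the components}
Let $x\in\oZ$ have graph $\Gamma$ and twisted differential $\eta$. For each level $i$ we define a bipartite graph $G_i$. Its \emph{upper} vertices are the connected components of $\Gamma_{>i}$, and its \emph{lower} vertices are the connected components of $\Gamma_{=i}$. Its edges are the edges of $\Gamma$ between them, oriented downwards. The GRC and the residue theorem say that $r=(r_e)$ is a $1$-cycle on $G_i$.

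Consider vectors $c\in\CC^{V(\Gamma)}$ that are constant along horizontal edges. Such a $c$ has a value on each lower vertex. We write $cr$ for the chain obtained by multiplying each $r_e$ by the value at the lower end of $e$. Let $S(\eta)$ be the space of those $c$ for which $cr$ is a cycle on every $G_i$. If $c$ has no zero entry, this means that $(c_v\eta_v)\in W_\Gamma$.

Recall that a \emph{block} of a graph is a maximal connected subgraph without a cut vertex. A chain is a cycle if and only if its restriction to every block is one. Let $S_0(\Gamma)$ be the space of those $c$ that take a single value on the lower vertices of each block of each $G_i$. Then $S_0(\Gamma)\subset S(\eta)$, and the torus $S_0(\Gamma)\cap(\CC^*)^{V(\Gamma)}$ acts on the whole of $W_\Gamma$.

\begin{definition}
The point $x$ is \emph{toric} if $S(\eta)=S_0(\Gamma)$.
\end{definition}

\begin{proposition}\label{prop:count}
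If $\oZ$ has a point that is not toric, then $g+n\geq7$. In case of equality, either all $m_i$ are congruent to $1$ modulo $3$, or all $m_i$ are even and $Z$ has even parity. In particular, if $Z$ appears in Table~\ref{table}, then all points of $\oZ$ are toric.
\end{proposition}
\begin{proof}
We use the following fact.
\begin{itemize}
\item[(R)] A differential on $\PP^1$ with a single zero and $h\geq2$ poles has a non-zero residue.
\end{itemize}
Indeed, otherwise it equals $df$ for a rational function $f$ whose local degree at the zero is $\deg f+h-1$.

By assumption there are $c\in S(\eta)$, a level $i$ and a block $H$ of $G_i$ such that $c$ is not constant on the lower vertices of $H$. Let $G$ be the connected component of $G_i$ containing $H$, and let $\Gamma'$ be the corresponding component of $\Gamma_{\geq i}$. An \emph{exit} is a leg of $\Gamma'$, or an edge from $\Gamma'$ to a level below $i$. Its order is the order of $\eta$ on the side of $\Gamma'$.

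Give each vertex of $G$ the weight $w$ equal to its arithmetic genus plus its number of exits. An upper vertex has positive genus, since its top level carries a non-zero section of the dualizing sheaf. Every vertex of $\Gamma$ has a special point of non-negative order, so a lower vertex has at least as many exits as irreducible components. Thus $w\geq1$. A lower vertex of weight $1$ is a smooth rational curve with one zero, and (R) applies to it.

Let $\Delta$ run over the connected components of $\Gamma\setminus\Gamma'$. A lowest vertex of $\Delta$ has no edge going down, so it carries a leg. Counting genus and legs gives
\begin{equation}\label{eq:count}
g+n=b_1(G)+\sum_{v\in V(G)}w(v)+\sum_\Delta\big(g(\Delta)+n(\Delta)-1\big),
\end{equation}
and the terms of the last sum are non-negative. If such a term vanishes, then $\Delta$ has genus $0$ and a single leg. The order of this leg is
\begin{equation}\label{eq:merge}
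\textstyle\sum(m+2)-2,
\end{equation}
where $m$ runs over the orders of the exits that lead to $\Delta$.

Let $H$ have $u$ upper and $l$ lower vertices. Then $l\geq2$, hence $u\geq2$, and every vertex of $H$ has at least two neighbours in $H$. Call a lower vertex of $H$ \emph{null} if $r_e=0$ for all its edges in $H$. By (R), a null vertex either has weight at least $2$, or has a part of $G\setminus H$ attached to it. These parts are disjoint for distinct vertices of $H$. Therefore
\begin{equation}\label{eq:bound}
g+n\geq b_1(H)+u+l+\#\{\text{null vertices}\}.
\end{equation}
Suppose that equality holds in~\eqref{eq:bound}. A part attached to a null vertex $Y$ would then be a single vertex joined by a single edge, and $w(Y)=1$. This edge has residue zero, which contradicts (R). So equality implies that $G=H$, that null vertices have weight $2$, that all other vertices have weight $1$, and that the last sum in~\eqref{eq:count} vanishes. An upper vertex then has genus $1$ and no exit. The orders $\kappa_e-1$ at its edges sum to zero, so $\kappa_e=1$ for all edges of $H$.

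\smallskip
\noindent\textbf{Case $l=2$}: Let $Y_1,Y_2$ be the lower vertices. Both $r$ and $cr$ are cycles on $H$, and $c(Y_1)\neq c(Y_2)$. So the restriction of $r$ to the edges of $H$ at $Y_j$ is a cycle. Thus each $Y_j$ is null or has a multiple edge. The simple graph underlying $H$ has first Betti number $u-1$, and~\eqref{eq:bound} gives
$$g+n\geq(u-1)+u+2+2\geq7 .$$
In case of equality $u=2$, and each $Y_j$ is of one of three kinds.
\begin{itemize}
\item It has genus $0$, three double poles and one exit, which has order $4$.
\item It is null of genus $1$, with two double poles and one exit, which has order $4$.
\item It is null of genus $0$, with two double poles and two exits. It is then irreducible, because a horizontal node would be separating and have residue zero. By (R) both exits have order $1$.
\end{itemize}
All exits have order $1$ modulo $3$. By~\eqref{eq:merge} so do all legs.

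\smallskip
\noindent\textbf{Case $l\geq3$}: If $b_1(H)=1$, then $H$ is a circuit and $cr$ is proportional to $r$ on it unless $r$ vanishes there. As $c$ is not constant, all lower vertices are null and $g+n\geq10$.

If $b_1(H)\geq2$, then $g+n\geq2+2+3=7$. In case of equality $H$ is the complete bipartite graph with $u=2$ and $l=3$. Each lower vertex is rational, with two double poles and one exit of order $2$. By~\eqref{eq:merge} all $m_i$ are even. Each $\Delta$ lies below level $i$, since every component of $\Gamma_{\geq i}$ has positive genus. Smooth all horizontal nodes, and all level passages not adjacent to level $i$. We reach a point of $\oZ$ at which all orders are even, two components are elliptic curves with holomorphic differentials, and the others are rational. By Lemma~\ref{lem:parity} the parity is even.

\smallskip
Finally, the components in Table~\ref{table} have $g+n\leq6$, except for $(3,2,1)$, $(2,2,2)^\odd$, $(6,2)^\odd$ and $(5,3)$. These four have $g+n=7$ and satisfy neither alternative.
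\end{proof}

\subsection{The logarithmic differential}
Trivialize the logarithmic tangent bundle of $B$ by the fields $t_e\partial_{t_e}$ and $\partial_{\tau_l}$, and let $\CC^E$ be the span of the former. For $x\in\oZ_B$ over $0\in B$, let $T_x$ be the image of the logarithmic differential of $p$ at $x$.

At a vertical node $e$, let $A_e^\pm$ be the coefficient of $(z^\pm)^{\pm\kappa_e}dz^\pm/z^\pm$ in the rescaled differential on the upper and lower branch. Let $\sigma^\pm$ be the scaling factors of (M3) for the two branches. Comparing Laurent expansions on the annulus $z^+z^-=t_e$ gives
\begin{equation}\label{eq:node}
t_e^{\kappa_e}=-\frac{\sigma^-A_e^-}{\sigma^+A_e^+}.
\end{equation}
On the part of $W_\Gamma$ over $B$, define up to additive constants the map
$$\Psi=\Big(\big(\kappa_e^{-1}\log(A_e^-/A_e^+)\big)_{e\text{ vertical}},\ (\tau_l)\Big).$$
Let $E^h\subset E$ be the set of horizontal edges.

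\begin{lemma}\label{lem:log}
The logarithmic differential of $p$ is injective, and $T_x=\CC^{E^h}\oplus{\rm im}(d\Psi_\eta)$. The space $T_x\cap\CC^E$ is the sum of $\CC^{E^h}$ and the space of vectors
$$\big((c_{v^-(e)}-c_{v^+(e)})/\kappa_e\big)_{e\text{ vertical}},\qquad c\in S(\eta),$$
where $v^+(e)$ and $v^-(e)$ are the upper and lower ends of $e$.
\end{lemma}
\begin{proof}
By (M1) and (M3), the logarithmic tangent space of $\oZ$ at $x$ is $\CC^{E^h}\oplus T_\eta W_\Gamma/\CC\eta$. Here $s_j\partial_{s_j}$ corresponds to $\ell_j$ times the infinitesimal rescaling of all levels $\leq-j$. By~\eqref{eq:node}, the logarithmic differential is the identity on the first summand and $d\Psi$ on the second.

A tangent vector to $W_\Gamma$ that is killed by all $d\tau_l$ does not move the pointed curve. It is therefore of the form $(c_v\eta_v)$ with $c\in S(\eta)$, and $d\Psi$ sends it to the displayed vector. As $\Gamma$ is connected, this vector vanishes only if $c$ is constant.
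\end{proof}

\subsection{The local model}
Let $F$ be a connected component of the fiber of $\oZ_B\to B$ over $0$. The Stein factorization contracts $F$ to a point $o$ of a normal space $V$. The local ring $\cO_{V,o}$ is the ring of germs of holomorphic functions along $F$. The part $V^\circ$ of $V$ over $B^\circ$ is an open subset of $Z_B$.

\begin{proposition}\label{prop:model}
Assume that all points of $F$ are toric. Then there are index sets $E_0\subset E$ and $J$, and functions $y_1,\ldots,y_q\in\cO_{V,o}$ vanishing at $o$, with the following properties.
\begin{enumerate}
\item The forms $d\log t_e$ for $e\in E_0$ and $d\tau_l$ for $l\in J$ are a frame of the logarithmic cotangent bundle of $\oZ_B$ near $F$.
\item The $d\log y_j$ span the same $\QQ$-vector space as the $d\log t_e$ for $e\in E_0$.
\item After shrinking $V$, the map $(y,\tau_J)$ identifies $V^\circ$ with the intersection of $\TT\times\CC^J$ and a polydisc around the origin, where $\TT$ is a translate of a subtorus of $(\CC^*)^q$.
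\end{enumerate}
\end{proposition}
\begin{proof}
\textbf{Step 1}: \emph{The space $T_x$ is constant on $F$.}
Let $x\in F$ have graph $\Gamma$. Since $x$ is toric, the points of $W_\Gamma$ over $0\in B$ form a single orbit of the torus $S_0(\Gamma)\cap(\CC^*)^{V(\Gamma)}$. This torus acts on $W_\Gamma$ and changes $\Psi$ by additive constants. By Lemma~\ref{lem:log}, the space $T_x$ depends only on $\Gamma$. It is also continuous in $x$, because the logarithmic differential is injective. There are finitely many graphs and $F$ is connected, so $T_x=T$ is constant.

By the same lemma, $N=T\cap\CC^E$ is defined over $\QQ$. Moreover, $F$ meets each open stratum in a submanifold whose tangent space is the image of $N$. Choose $E_0$ and $J$ so that the corresponding forms are bases of $N^*$ and $(T/N)^*$. This gives (1).

\smallskip
\noindent\textbf{Step 2}: \emph{Local coordinates.}
Fix $x\in F$. Each boundary branch through $x$ has a vector of vanishing orders of the $t_e$. These vectors $\nu_1,\ldots,\nu_h$ lie in $N$ and are linearly independent, by Lemma~\ref{lem:log}. Complete them to a rational basis $(\nu_j)$ of $N$. Define multivalued functions $\theta_j$ by
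$$\log t_e=\sum_j\nu_{j,e}\,\theta_j\qquad(e\in E_0).$$
For $j\leq h$ the function $e^{\theta_j}$ is an equation of the $j$-th branch, and for $j>h$ the function $\theta_j$ is holomorphic at $x$. By (1), these functions and $\tau_J$ are coordinates at $x$. In particular, near $x$ the fibers of $(t_{E_0},\tau_J)$ on $V^\circ$ have bounded cardinality. As $F$ is compact, the same holds on all of $V^\circ$ after shrinking $V$.

\smallskip
\noindent\textbf{Step 3}: \emph{A torus action.}
Let $\xi_e$, for $e\in E_0$, be the logarithmic vector fields dual to the $d\log t_e$ in the frame (1). They commute. Along $F$ they take values in $N$, so by Step~1 their flows preserve $F$. The real flows of the fields $2\pi i\,\xi_e$ therefore define an action of $\RR^{E_0}$ on the germ $(V,o)$.

An element of $\ZZ^{E_0}$ preserves $t_{E_0}$ and $\tau_J$, so it has finite order by Step~2. The action thus factors through a compact torus. Averaging over this torus, we find generators $f$ of the maximal ideal of $\cO_{V,o}$ with $\xi_ef=\beta_ef$ for some $\beta\in\QQ^{E_0}$.

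In the coordinates of Step~2, such an eigenfunction $f\neq0$ has the form $t^\beta f_0(\tau_J)$, where $t^\beta=\prod t_e^{\beta_e}$. Since $f$ is holomorphic, so is $f_0$, and $t^\beta$ has a non-negative integral order along every boundary branch. This holds at every point of $F$. Fix $f_0$ at one of them. The meromorphic function $y=f/f_0(\tau_J)$ is then a branch of $t^\beta$ along all of $F$, so it is holomorphic. If $\beta\neq0$ it vanishes at the fixed point $o$. We conclude that the maximal ideal is generated by $\tau_J$ and finitely many such monomials $y_1,\ldots,y_q$.

\smallskip
\noindent\textbf{Step 4}: \emph{Conclusion.}
The map $(y,\tau_J)$ embeds $(V,o)$ in $\overline\TT\times\CC^J$, where $\TT$ is a translate of a subtorus of dimension at most $|E_0|$. Since $d=|E_0|+|J|$, its dimension is exactly $|E_0|$, which gives (2). The normalization of $\overline\TT$ is an affine toric variety, and its only point over the origin is the torus fixed point. So $\overline\TT$ is analytically irreducible at the origin, and the embedding is an isomorphism of germs.

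The $y_j$ do not vanish on $V^\circ$. Conversely, let $e\in E$. The vanishing orders along each boundary branch form a vector in $N$. By (2), a power of $t_e$ is therefore a unit times a Laurent monomial in the $y_j$. Hence the locus where all $y_j\neq0$ is exactly $V^\circ$.
\end{proof}

\section{Construction of K\"ahler hyperbolic metrics}\label{sec:metric}

We modify the restriction of McMullen's metric by a potential of bounded gradient. For a normal crossing boundary the local potential below is that of Carlson and Griffiths (\cite{CG}). In general it is, up to a bounded error, the logarithm of the volume density of the local model. This is what allows the local potentials to be glued.

\begin{proposition}\label{prop:metric}
If all points of $\oZ$ are toric, then $Z$ has a K\"ahler hyperbolic metric that is $d$(bounded) on $Z^\cT$.
\end{proposition}
\begin{proof}
Call a function $\varphi$ \emph{tame} on a set if, for all holomorphic $f:\BB\to Z$ with $f(0)$ in that set, the derivatives of $\varphi\circ f$ at $0$ of orders one to four are bounded independently of $f$.

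\smallskip
\noindent\textbf{Step 1}: \emph{Charts.}
Consider a local model from Proposition~\ref{prop:model}. Rescale $y$ and $\tau$ so that the polydisc is the unit polydisc, and put $\Lambda_j=-\log|y_j|$. Choose neighbourhoods $B'\Subset B''$ of $0$, invariant under ${\rm Aut}(C)$, such that $Z_{B''}$ lies in the disjoint union, over all $F$, of the sets
$$\{\Lambda_j>1,\ |\tau_l|<1/2\}\subset V^\circ .$$
We also require that the frames of Proposition~\ref{prop:model}(1) are defined over $B''$. All estimates below are at points of $Z_{B'}$. Put
$$h_V=\sum_j\frac{|d\log y_j|^2}{\Lambda_j^2}+\sum_{l\in J}|d\tau_l|^2 .$$

Call $I\subset\{1,\ldots,q\}$ a \emph{basis} if $(d\log y_i)_{i\in I}$ is a basis of the invariant forms on $\TT$, and put $\Lambda_I=\prod_{i\in I}\Lambda_i$. Given a point $z$, choose a basis $I$ that minimizes $\Lambda_I(z)$, and write $d\log y_j=\sum_{i\in I}c_{ji}\,d\log y_i$. If $c_{ji}\neq0$, then exchanging $i$ for $j$ gives a basis. Hence
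\begin{equation}\label{eq:exchange}
c_{ji}\neq0\quad\Longrightarrow\quad\Lambda_i(z)\leq\Lambda_j(z).
\end{equation}
For a small fixed $\delta>0$, define $\psi_z$ on $\BB\subset\CC^I\times\CC^J$ by
$$\log y_i=\log y_i(z)+\delta\Lambda_i(z)\,w_i\quad(i\in I),\qquad \tau_l=\tau_l(z)+\delta w_l\quad(l\in J).$$
By~\eqref{eq:exchange}, each $\Lambda_j$ changes by at most half its value. So $\psi_z$ takes values in $V^\circ$, and $\psi_z^*h_V$ is uniformly comparable to the Euclidean metric. The lift of $\psi_z$ to $Z^\cT$ is injective, because $(\log t_{E_0},\tau_J)$ is single-valued on the universal cover of $B^\circ$ and is an injective affine function of $w$.

Conversely, let $f$ be a holomorphic map from a unit ball to $Z$, centered in $Z_{B'}$. By Lemma~\ref{lem:loc}, the $\Lambda_j\circ f$ are positive pluriharmonic functions on a ball of fixed radius. By Harnack's inequality, all derivatives of $\log\Lambda_j\circ f$ at the center are bounded. Likewise, smooth functions on $B$ are tame, by the Cauchy estimates. In particular $h_V\leq C|\cdot|_\Kob^2$. Together with the charts, this shows that $h_V$ is comparable to $|\cdot|^2_\Kob$.

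\smallskip
\noindent\textbf{Step 2}: \emph{Local potentials.}
Put
$$\varphi_V=\log\sum_{I\text{ basis}}\Lambda_I^{-2}.$$
This function is tame by Step~1. Each $\log\Lambda_I^{-2}$ is plurisubharmonic, with Levi form $\frac12\sum_{i\in I}|d\log y_i|^2/\Lambda_i^2$. The Levi form of $\varphi_V$ is at least the average of these forms with weights proportional to $\Lambda_I^{-2}$. Keep only the largest weight, and use~\eqref{eq:exchange} and Lemma~\ref{lem:loc}. This gives
\begin{equation}\label{eq:levi}
\ddb\varphi_V\geq c\,|\cdot|^2_\Kob-C\omega_0 ,
\end{equation}
where we identify real $(1,1)$-forms with Hermitian forms.

Let $\Omega_V$ be the wedge product of the frame in Proposition~\ref{prop:model}(1). By~\eqref{eq:exchange}, the volume form of $h_V$ is comparable to $e^{\varphi_V}|\Omega_V|^2$. It has finite integral, since $|d\log y|^2/\log^2|y|$ is integrable near $y=0$.

Now compare two local models $V$ and $V'$. The metrics $h_V$ and $h_{V'}$ are comparable on the overlap. The quotient $\Omega_V/\Omega_{V'}$ is a holomorphic unit near the closure of the overlap in $\oZ$, which is compact. Hence \emph{$\varphi_V-\varphi_{V'}$ is bounded}.

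The $\varphi_V$ together define a function on $Z_{B'}$. Averaging it over ${\rm Aut}(C)$ preserves tameness, inequality~\eqref{eq:levi} and the boundedness of differences.

\smallskip
\noindent\textbf{Step 3}: \emph{Gluing.}
Cover $p(\oZ)$ by finitely many charts $B'_\nu$, with averaged potentials $\varphi_\nu$. Choose smooth functions $\chi_\nu\geq0$ on $\oM_{g,n}$, supported in these charts, whose sum is $1$ near $p(\oZ)$. Put $\varphi=\sum\chi_\nu\varphi_\nu$. In the chart $B'_{\nu_0}$ we have
$$\varphi=\varphi_{\nu_0}+\sum_\nu\chi_\nu(\varphi_\nu-\varphi_{\nu_0}),$$
so $\varphi$ is tame. By Lemma~\ref{lem:loc}, the forms $d\chi_\nu$ and $\ddb\chi_\nu$ are bounded for $\omega_0$. Differentiating the last formula and using~\eqref{eq:levi}, we get
$$\ddb\varphi\geq c\,|\cdot|_\Kob^2-C|\cdot|_\Kob|\cdot|_{\omega_0}-C\omega_0\geq\frac c2\,|\cdot|^2_\Kob-C'\omega_0 .$$
We also have $\omega_0\leq C|\cdot|_\Kob^2$ on $Z$, by the distance decreasing property. Therefore
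$$\omega=(C'+1)\,\omega_0+\ddb\varphi$$
is a K\"ahler metric comparable to $|\cdot|^2_\Kob$, and $\omega\geq\omega_0$.

\smallskip
\noindent\textbf{Step 4}: \emph{Verification of (i)--(iv).}
The form $\omega_0$ has a bounded primitive on $\cT_{g,n}$, and $d\varphi$ is bounded. So $\omega$ is $d$(bounded) on $Z^\cT$. It is complete because $\omega\geq\omega_0$ and $Z$ is closed in $\M_{g,n}$. Its volume is finite by Step~2.

To bound the curvature at $z$, it suffices to bound at $0$ the first derivatives and the mixed second derivatives of the coefficients of $\psi_z^*\omega$. For the term $\ddb\varphi$ this is tameness. For $\psi_z^*\omega_0$, these derivatives are expressed through $d\psi_z$, the Hessian $\nabla d\psi_z$ and the curvature of $\omega_0$. Now $\psi_z$ is holomorphic, hence harmonic, and it is uniformly Lipschitz as a map to $(\cT_{g,n},\omega_0)$. The target has bounded curvature and injectivity radius bounded below. Interior elliptic estimates in the harmonic coordinates of~\cite{JK} therefore bound $\nabla d\psi_z$ at $0$.

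Finally, the injective charts $\psi_z$ give a lower bound on the volume of balls of a fixed radius in $\tZ$. With bounded curvature, this bounds the injectivity radius from below (\cite{CGT}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}(1) and Theorem~\ref{th:marked}]
The hyperelliptic components were treated in Section~\ref{sec:prelim}. The components in Table~\ref{table} are covered by Propositions~\ref{prop:count} and~\ref{prop:metric}. This proves Theorem~\ref{th:main}(1) and shows that (c) implies (a). Clearly (a) implies (b).

A metric that is $d$(bounded) on $Z^\cT$ is $d$(bounded) on $\tZ$. So Theorem~\ref{th:main}(2) and Proposition~\ref{prop:border} show that (b) implies (c). The equivalence of (c) and (d) is the classification of non-varying components in~\cite{CM}, \cite{YZ} and~\cite[Theorem~1.1]{Che}.
\end{proof}

\section{$L^2$-Betti numbers of strata}\label{sec:L2}

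In the theory of K\"ahler hyperbolic manifolds, bounded geometry serves to compare $L^2$-harmonic forms with topology. For subvarieties of $\M_{g,n}$, Dehn twists at infinity can be used instead. We refer to~\cite{Luc} for the basic properties of $L^2$-Betti numbers.

\begin{proof}[Proof of Theorem~\ref{th:L2}]
After passing to a level cover we may assume that $Z$ is a manifold. Choose a simple normal crossing compactification of $Z$ that maps to the coarse space of $\oM_{g,n}$. Let $N\subset Z$ be the complement of an open regular neighbourhood of the boundary. It is a compact manifold with boundary and a deformation retract of $Z$. Let $\widehat N$ be its preimage in $\widehat Z$.

Since $Z$ is proper over $\M_{g,n}$, a power of the meridian of each boundary divisor maps to a non-trivial product of Dehn twists. So every meridian has infinite order in the deck group. The boundary $\partial N$ has a finite open cover indexed by the boundary divisors. Each component of an intersection of these open sets is homotopy equivalent to a circle bundle over a finite complex, with a meridian as fiber. A circle whose fundamental group injects in the deck group is $L^2$-acyclic. By the Mayer--Vietoris sequence, applied first to the cells of the bases and then to the cover, $\partial\widehat N$ is $L^2$-acyclic. Thus the map
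$$H^i_{(2)}(\widehat N,\partial\widehat N)\longrightarrow H^i_{(2)}(\widehat N)$$
of reduced $L^2$-cohomology groups has dense image.

By the $L^2$ de Rham theorem (\cite{Dod}), a class on the left is represented by a closed $L^2$-form on $\widehat Z$ supported in $\widehat N$. The pull-back of $\omega_0$ to $\widehat Z$ is complete and $d$(bounded). Gromov's vanishing theorem (\cite[Theorem~1.4.A]{Gro}) needs only these two hypotheses, and it says that there are no non-zero $L^2$-harmonic forms of degree $i\neq d$. For such $i$, our form is therefore an $L^2$-limit of differentials of compactly supported forms. Its class in $H^i_{(2)}(\widehat N)$ is then zero. Hence $b_i^{(2)}(\widehat Z)=0$ for $i\neq d$. The value of $b_d^{(2)}$ follows from the $L^2$ Euler--Poincar\'e formula.
\end{proof}

\end{document}
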